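# How far conformally flat data must miss in black hole collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of black hole collisions often begin with a conformally flat 3-geometry and a longitudinal extrinsic curvature. Lousto and Price found numerically, for the quadrupole mode of a small hole falling into a large one, that such data represent the evolved field poorly. They suspected the field near the small hole. Here we prove that this near field is an obstruction and determine its size, first in the particle limit and then in the nonlinear theory. We find the following.

(i) For a particle of mass $m_0$ and Lorentz factor $\gamma$ at radius $r_p$, the least possible spurious energy per multipole tends to $3m_0^2(\gamma-1)^2\sqrt{1-2M/r_p}\,/4r_p$. Its sum over multipoles diverges.

(ii) More than two thirds of this limit comes from the 3-geometry, so no choice of extrinsic curvature removes the divergence. An explicit change of the near field does remove it.

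(iii) At any mass ratio, maximal conformally flat vacuum data obey $E^2\ge m^2+(2/\sqrt3)P^2$, where $m$ is the bare mass. The bound holds for the whole system and, in local units, for each hole.

(iv) The constant $2/\sqrt3$ cannot be raised above $7/6$. The limiting speed of such data therefore lies between $0.9258$ and $0.9307$.

## I. Introduction and background

A simulation of a black hole collision starts on a hypersurface on which the holes are already moving. The data placed there have to stand in for the whole earlier history of the system. The most common choice is that of Bowen and York [1], which is conformally flat and longitudinal (CFL).

Lousto and Price [2] tested this choice in the limit of an extreme mass ratio. They evolved the quadrupole field of a radially falling particle and compared it with CFL data on later hypersurfaces. The agreement was poor, mainly because of the extrinsic curvature, and the choices of free constants that they tried did not repair it. They proposed that the near field of the particle was responsible, and they expected higher multipoles to change the conclusions little. In a sequel [3] they kept conformal flatness and obtained better quadrupole results with a "convective" extrinsic curvature. Later studies [4,5] examined the radiation content of time-symmetric data for low multipoles.

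In the nonlinear theory it is known that boosted maximal slices of the Schwarzschild spacetime are not conformally flat (see [6]). Quantitative information has come from particular families of data.

- The radiation from a slowly moving Bowen–York hole has been computed perturbatively [7].
- Numerically, a single Bowen–York hole cannot exceed $P/E\approx0.897$ [8,9], and thin-sandwich punctures behave similarly [10].
- Zhu, Pretorius and Stone [11] recently found that about 10% of the energy of a Bowen–York hole with $\gamma=10$ is spurious.

We know of no earlier quantitative bound of this kind that covers every choice of the free data. We derive two. The first concerns the problem posed in [2]. It confirms the role of the near field, but shows that high multipoles change the picture and that convective data fail there too. The second needs no approximation or symmetry, allows any transverse-traceless part in the extrinsic curvature, and fixes the limiting speed to about half a percent.

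Section II sets out the equations and the classes of data. Section III treats the particle limit and then the nonlinear problem. Section IV discusses the consequences and what remains open. We use $G=c=1$.

## II. Mathematical formulation

### A. Moncrief–Zerilli formalism

The background is a Schwarzschild hole of mass $M$, with lapse $N=\sqrt{1-2M/r}$, tortoise coordinate $r^*$ and isotropic radius $\bar r$. Thus

$$
\Phi_0=1+\frac M{2\bar r},\qquad r=\bar r\,\Phi_0^2,\qquad N=\frac{1-M/2\bar r}{\Phi_0},\qquad dr^*=\frac{\Phi_0^2}{N}\,d\bar r .
$$

A particle of mass $m_0$ falls along the axis, starting from rest at $r_0$ when $t=0$. Its position is $r=r_p(t)$, or $\bar r=\bar z(t)$. Static observers measure its velocity as $v=dr_p^*/dt$, and its Lorentz factor as $\gamma=(1-v^2)^{-1/2}=N(r_0)/N_p$. We write

$$
y=r^*-r_p^*,\quad k=\frac{\ell N_p}{r_p},\quad \lambda=\tfrac12(\ell-1)(\ell+2),\quad \Lambda=\lambda r+3M,\quad \kappa=2m_0\sqrt{4\pi(2\ell+1)} .
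$$

In Regge–Wheeler notation, the gauge invariant wave function [12] is

$$
\psi=\frac r{\lambda+1}\Big[K+\frac{rN^2}{\Lambda}\,(H_2-r\partial_rK)\Big]+\frac{rN^2}{\Lambda}\,(r^2\partial_rG-2h_1). \tag{2.1}
$$

The last coefficient is fixed by gauge invariance; it is printed differently in [2].

We work with $\Psi=\ell^3\psi/\kappa$. When its source [2,4] is written in terms of $y$, the Zerilli equation becomes

$$
(-\partial_t^2+\partial_{r^*}^2-V_\ell)\Psi=\alpha\,\delta(y)+\gamma^{-2}j\,\delta'(y), \tag{2.2}
$$

$$
j=\frac{\ell^3\gamma N_pr_p}{(\lambda+1)\Lambda_p}=O(\ell^{-1}),\qquad \alpha=-\frac{2k}{\gamma}+O(1),\qquad V_\ell=\frac{\ell^2N^2}{r^2}\big[1+O(\ell^{-1})\big].
$$

These estimates may be differentiated in $t$ and $r^*$. The *evolved* solution is the one that starts from time-symmetric Brill–Lindquist or Misner data at $t=0$. We fix a time $t_1>0$. Constants in our estimates may depend on $m_0$, $M$, $r_0$ and $t_1$, but not on $\ell$.

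Suppose that the evolved data at $t_1$ are replaced by prescribed data. The difference $D$ of the two solutions obeys the homogeneous equation, which conserves

$$
\|D\|^2=\int\big(\dot D^2+D'^2+V_\ell D^2\big)\,dr^* .
$$

A prime denotes $\partial_{r^*}$. The *spurious energy* is the gravitational wave energy of this difference,

$$
\mathcal E_\ell=\frac1{128\pi}\frac{(\ell+2)!}{(\ell-2)!}\frac{\kappa^2}{\ell^6}\,\|D\|^2=\frac{m_0^2}{4\ell}\big[1+O(\ell^{-1})\big]\,\|D\|^2 . \tag{2.3}
$$

At $t_1$ we split it into the part $\mathcal E_\ell^{\rm ext}$ due to $\dot D^2$, which measures the error in the extrinsic curvature, and the remainder $\mathcal E_\ell^{\rm geo}$, which measures the error in the 3-geometry. The energy that $D$ carries to infinity is called $\mathcal E_\ell^\infty$.

### B. Hypersurface data in the particle limit

Let $\rho$ be the flat distance from the particle and let $\mathbf n=\nabla\rho$. The Brill–Lindquist conformal factor is $\Phi_0+m_p/2\rho$, with $m_p=m_0\gamma/\Phi_0(\bar z)$ [2]. Its multipoles are

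$$
K=H_2=\frac{\kappa\gamma}{(2\ell+1)\,\Phi_0(\bar z)\,\Phi_0(\bar r)}\,\frac{\bar r_<^{\,\ell}}{\bar r_>^{\,\ell+1}},\qquad G=h_1=0, \tag{2.4}
$$

where $\bar r_<$ and $\bar r_>$ are the smaller and the larger of $\bar r$ and $\bar z$. The general conformally flat geometry adds a multiple of $\bar r^{-\ell-1}/\Phi_0$ to $K=H_2$. The Misner and "frozen" choices of [2] are image terms of this form.

A longitudinal extrinsic curvature is $K_{ij}=\Phi_0^{-2}\hat K_{ij}$, with

$$
\hat K_{ij}=\partial_iW_j+\partial_jW_i-\tfrac23\delta_{ij}\nabla\!\cdot\!\mathbf W .
$$

The Bowen–York solution with momentum $\mathbf P$ is

$$
\mathbf W=-\frac{7\mathbf P+(\mathbf P\cdot\mathbf n)\,\mathbf n}{4\rho},\qquad \partial_j\hat K_{ij}=8\pi P_i\,\delta^3 . \tag{2.5}
$$

For the particle, the axial component of the momentum is $P=\Phi_0(\bar z)^2m_0\gamma v$. Each multipole also admits two decaying homogeneous potentials, with $(W_{\bar r},W_\theta/\bar r)$ proportional to $\bar r^{-\ell}$ and to $\bar r^{-\ell-2}$ [2]. CFL data thus contain three free constants for each $\ell$.

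We call data *standard* if the geometry is of Brill–Lindquist, Misner or frozen type and $\mathbf W$ is given by (2.5). *Convective* data [3] consist of the frozen $\Psi$ together with its time derivative as the particle moves along its trajectory.

### C. Hypersurface data at arbitrary mass ratio

For a metric $\Phi^4\delta_{ij}$ and a trace-free extrinsic curvature $\Phi^{-2}\hat K_{ij}$, the exact vacuum constraints are

$$
\nabla^2\Phi=-\tfrac18\Phi^{-7}|\hat K|^2,\qquad \partial_j\hat K_{ij}=0,\qquad \hat K_{ii}=0 . \tag{2.6}
$$

We do not assume that $\hat K$ is longitudinal.

Let $B$ be the ball $|\mathbf x|\le3R$, and let $Z$ be a nonempty compact subset of $|\mathbf x|<R$. We consider smooth solutions on $B\setminus Z$ with $\Phi>0$ and with $\Phi\to\infty$ on approach to $Z$. Nothing is assumed outside $B$, so there may be other holes there. Define

$$
E=-\frac1{2\pi}\oint_{\partial B}\partial_n\Phi,\qquad P_i=\frac1{8\pi}\oint_{\partial B}\hat K_{ij}n_j,\qquad m=E-\frac1{16\pi}\int_{B\setminus Z}\Phi^{-7}|\hat K|^2 . \tag{2.7}
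$$

If $Z$ consists of punctures at which $\Phi\sim m_a/2|\mathbf x-\mathbf x_a|$, then $m=\sum m_a$ is the total bare mass. For asymptotically flat data, $E$ and $\mathbf P$ tend to the ADM energy and momentum as $R\to\infty$.

## III. Results

### A. The field near the particle

We compare all data with two explicit profiles,

$$
\Psi_C=\big(\gamma+\tfrac12j\operatorname{sgn}y\big)e^{-k|y|},\qquad \Psi_B=\big(1+\tfrac12j\operatorname{sgn}y\big)e^{-\gamma k|y|}. \tag{3.1}
$$

Each is given the time derivative $\dot\Psi=-v\,\partial_y\Psi$. Both have a jump $j$ in $\Psi$ and a term $-vj\,\delta(y)$ in $\dot\Psi$. Only $\Psi_B$ is Lorentz contracted. We call two sets of data *equivalent* if these singular parts agree and the norm of their difference is $O(\ell^{-1/2})$. We shall repeatedly use

$$
\int|y|^{n}e^{-c\ell|y|}\,dy=O(\ell^{-n-1}). \tag{3.2}
$$

**Lemma 1.** *Standard and convective data are equivalent to $\Psi_C$.*

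*Proof.* Let $q=\bar r_</\bar r_>$. Near the particle, $q^\ell=\exp[-k|y|+O(\ell y^2)]$. Substituting (2.4) in (2.1) gives, on each side of the particle,

$$
\Psi=\gamma q^\ell\big[1+O(\ell^{-1}+|y|)\big].
$$

Its derivatives in $r^*$ and $t$ are $-k\operatorname{sgn}(y)\,\gamma q^\ell$ and $vk\operatorname{sgn}(y)\,\gamma q^\ell$, with errors $O(1+\ell|y|)\,q^\ell$. The jump of $\partial_rK$ is $-\kappa\gamma/N_pr_p^2$, so the jump of $\Psi$ is exactly $j$.

Image terms, and the region outside a fixed neighborhood of the particle, contribute exponentially little to the norm. The integrals converge at the horizon because $\Psi'$, $\sqrt{V_\ell}\,\Psi$ and the time derivative of the frozen $\Psi$ are all $O(N)$ there. With (3.2), this proves the claim for the geometry and for the convective $\dot\Psi$.

For standard data, $\dot\psi$ is obtained by applying (2.1) to $-2NK_{ij}$. Put $w=2N\Phi_0^{-6}$ and let $g=\Phi_0^4\delta$ be the background 3-metric. The product rule gives

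$$
-2NK_{ij}=-(\mathcal L_{w\mathbf W}\,g)_{ij}+\tfrac23w(\nabla\!\cdot\!\mathbf W)\,g_{ij}+4w(\mathbf W\!\cdot\!\nabla\ln\Phi_0)\,g_{ij}+2\Phi_0^4\,W_{(i}\partial_{j)}w . \tag{3.3}
$$

The Lie derivative does not contribute to (2.1).

By (2.5), $\tfrac23\nabla\!\cdot\!\mathbf W=P\,\partial_{\bar z}\rho^{-1}$. At $\bar r=\bar z$ we have $wP=2m_p\dot{\bar z}/\Phi_0$. The second term of (3.3) is therefore $(2m_p/\Phi_0)\,\partial_t\rho^{-1}\,g_{ij}$ multiplied by a smooth function of $\bar r$ that equals one at the particle. It gives the same delta function and the same leading profile as the time derivative of (2.4).

The last two terms contain $\mathbf W$ undifferentiated. Write

$$
\mathbf W=-\tfrac14\big(8\mathbf P/\rho+P\,\nabla\partial_{\bar z}\rho\big)
$$

and expand $\rho^{\pm1}$ in Legendre polynomials. For $\zeta=\bar z/\bar r<1$, the coefficients of $P_\ell$ in $W_{\bar r}$ and of $\partial_\theta P_\ell$ in $W_\theta$ are

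$$
-\frac P{4\bar r}\Big[\frac{\ell(\ell+7)}{2\ell-1}\zeta^{\ell-1}+\frac{(\ell+1)(6-\ell)}{2\ell+3}\zeta^{\ell+1}\Big],\qquad -\frac P4\Big[\frac{8-\ell}{2\ell-1}\zeta^{\ell-1}+\frac{\ell-6}{2\ell+3}\zeta^{\ell+1}\Big].
$$

For $\zeta>1$, replace $\ell$ by $-\ell-1$. Both coefficients are continuous at $\zeta=1$, so they produce no delta function. Near the particle they are $O(1+\ell|y|)\,q^\ell$, and so is their contribution to $\dot\Psi$. By (3.2) that contribution has norm $O(\ell^{-1/2})$.

Away from the particle, all contributions from (3.3) are exponentially small and are $O(N)$ at the horizon. ∎

**Lemma 2.** *For $0\le t\le t_1$, the evolved data are equivalent to $\Psi_B$.*

The profile $\Psi_B$ is the leading part of the singular field familiar from mode-sum regularization [13]. What we need is control of the remainder in the energy norm.

*Proof.* In the coordinates $(t,y)$, the operator in (2.2) is $L_0+L_1$, where

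$$
L_0=\gamma^{-2}\partial_y^2-k^2,\qquad L_1=-\partial_t^2+(2v\partial_t+\dot v)\,\partial_y+(k^2-V_\ell).
$$

The function $k^2-V_\ell$ and its $t$ derivatives are $O(\ell+\ell^2|y|)$. Say that a function has *order* $\ell^s$ if it and each of its $t$ derivatives at fixed $y$ are $O(\ell^se^{-c\ell|y|})$ for some $c>0$.

Take $\Psi_0=(a(t)+\frac12j\operatorname{sgn}y)\,e^{-\gamma k|y|}$. Direct differentiation gives

$$
(L_0+L_1)\Psi_0=\gamma^{-2}j\,\delta'(y)+\Big(2v\frac{dj}{dt}+\dot vj-\frac{2ka}\gamma\Big)\delta(y)+R_1 ,
$$

where $R_1$ has order $\ell$. Choose $a$ so that the coefficient of $\delta(y)$ equals $\alpha$. Then $a=1+O(\ell^{-1})$, and the source is matched exactly.

Next let $\Psi_1$ be the convolution in $y$ of $R_1$ with $(\gamma/2k)e^{-\gamma k|y|}$, so that $L_0\Psi_1=-R_1$. The function $\Psi_1$ is $C^1$ in $y$ and has order $\ell^{-1}$, while $\partial_y\Psi_1$ has order $1$. Hence $\Psi_0+\Psi_1$ is equivalent to $\Psi_B$. It solves (2.2) up to the residual $L_1\Psi_1$, which has order $1$ and so has $L^2$ norm $O(\ell^{-1/2})$.

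At $t=0$ we have $\Psi_B=\Psi_C$. By Lemma 1, the initial norm of $\Psi-\Psi_0-\Psi_1$ is then $O(\ell^{-1/2})$. The energy inequality bounds the growth of this norm by

$$
\int_0^{t_1}\|L_1\Psi_1\|_{L^2}\,dt=O(\ell^{-1/2}).\qquad∎
$$

As a check on the normalization, inserting the regular part of $\Psi_B$ in (2.3) gives $m_0^2N(r_0)/2r_p$ for large $\ell$. At $r_p=2M$ this is the known energy per multipole that the particle's own field carries through the horizon [14]. That self-field cancels in $D$ if the prescribed data represent it correctly.

### B. Spurious energy in the particle limit

**Theorem 1.** *Evaluate $r_p$, $v$ and $\gamma$ at $t_1$, and put $e_0=m_0^2N_p/4r_p$. There is a constant $C$, independent of $\ell$ and of the free constants in the data, for which the following hold.*

*(a) Every conformally flat geometry, with any extrinsic curvature, has*

$$
\mathcal E_\ell^{\rm geo}\ge e_0\,\frac{(\gamma-1)^2(2\gamma+1)}{\gamma}-\frac C\ell .
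$$

*(b) All CFL data have, in addition,*

$$
\mathcal E_\ell^{\rm ext}\ge e_0\,\frac{(\gamma-1)^3}{\gamma}-\frac C\ell .
$$

*(c) Standard and convective data attain both bounds up to $O(\ell^{-1})$. For these data*

$$
\mathcal E_\ell=3e_0(\gamma-1)^2+O(\ell^{-1}), \tag{3.4}
$$

$$
\liminf_{\ell\to\infty}\mathcal E_\ell^\infty\ge\frac{2e_0\gamma^2v^4}{\pi}\int_0^{\vartheta_c}\frac{\sin^4\vartheta\,d\vartheta}{(1+|v|\cos\vartheta)^2},\qquad \vartheta_c=\arcsin\frac{3\sqrt3\,MN_p}{r_p}. \tag{3.5}
$$

*(d) The prescription $\Psi_B$ has $\mathcal E_\ell\le C/\ell^2$.*

Thus $\sum_\ell\mathcal E_\ell$ diverges for all conformally flat data once the particle is moving, and converges for $\Psi_B$.

*Proof.* Part (d) follows from Lemma 2 and (2.3).

For standard or convective data, the two lemmas show that $(D,\dot D)$ differs by $O(\ell^{-1/2})$ in norm from

$$
D_*=(d,-vd'),\qquad d=\gamma e^{-k|y|}-e^{-\gamma k|y|}.
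$$

Elementary integration gives

$$
\int d'^2\,dy=k\,\frac{\gamma(\gamma-1)^2}{\gamma+1},\qquad k^2\!\int d^2\,dy=k\,\frac{(\gamma-1)^2(\gamma^2+3\gamma+1)}{\gamma(\gamma+1)} .
$$

Replacing $k^2$ by $V_\ell$ changes the second expression by $O(1)$. With $v^2=1-\gamma^{-2}$ and (2.3), we obtain the values in (a) and (b). Their sum is (3.4).

We next show that the free constants cannot lower these values. Changing them adds homogeneous data $H=(H_0,H_1)$. The functions $r$, $N$ and $\Phi_0$ are rational in $\bar r$, so (2.1) and (3.3) give

$$
H_i=\frac{\bar r^{-\ell}\,p_i(\bar r)}{\bar r^{\,n}(2\bar r+M)^n\,(r+3M/\lambda)} .
$$

Here the $p_i$ are polynomials whose degrees, like $n$, are bounded independently of $\ell$. Let $|p|$ be the largest modulus of their coefficients, and fix $M/2<a_1<a_2<a_3<\bar z$.

All norms on a finite-dimensional space are equivalent. The norm of $H$ on $a_1<\bar r<a_2$ is therefore at least $c\,a_2^{-\ell}|p|$. For large $\ell$, its norm on $\bar r>a_3$ is at most $C\ell\,a_3^{-\ell}|p|$. So only an exponentially small fraction of $\|H\|$ lies in $\bar r>a_3$, whatever the constants are.

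The norm of $D_*$ on $\bar r<a_3$ is also exponentially small. It follows that $|\langle D_*,H\rangle|\le Ce^{-c\ell}\|H\|$, and hence

$$
\|D_*+H\|^2\ge\|D_*\|^2-C^2e^{-2c\ell}.
$$

The same argument applies to each of the two parts of the norm separately. Since $\|D_*\|=O(\ell^{1/2})$, restoring the $O(\ell^{-1/2})$ remainder lowers these bounds by at most $O(1)$. This proves (a) and (b). In (a) the extrinsic curvature is unrestricted, because it enters the Hamiltonian constraint only at second order.

It remains to prove (3.5). The flux at infinity is bounded by the total energy, so we may replace $D$ by $D_*$. Let $X$ be the solution of $X''+(\omega^2-V_\ell)X=0$ that is ingoing at the horizon and has unit amplitude incident from infinity. The Laplace transform solution and Parseval's theorem give, at infinity,

$$
\int\dot D^2\,dt=\frac1{4\pi}\int_0^\infty\Big|\int X\,(i\omega d+vd')\,dy\Big|^2d\omega . \tag{3.6}
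$$

Fix $\omega/\ell>1/(3\sqrt3M)$, which is above the potential barrier, and put $\xi=\sqrt{\omega^2-V_\ell}$. By the Liouville–Green theorem [15], $X$ equals $(\omega/\xi)^{1/2}e^{-i\int\xi\,dr^*}$ up to a constant phase. The relative error is uniform in $r^*$ and is of order $\int|\xi^{-1/2}(\xi^{-1/2})''|\,dr^*=O(\ell^{-1})$.

At the particle, write $\omega=k/\sin\vartheta$, so that $\xi=k\cot\vartheta$ to leading order. The squared modulus in (3.6) then tends to $(\omega/\xi)(\omega+v\xi)^2\tilde d^{\,2}$, where

$$
\tilde d=\int e^{-i\xi y}\,d(y)\,dy=\frac{2\gamma v^2\sin^4\vartheta}{k\,(1-v^2\cos^2\vartheta)} .
$$

Frequencies above the barrier correspond to $0<\vartheta<\vartheta_c$, and $(\omega/\xi)|d\omega|=k\,d\vartheta/\sin^2\vartheta$. We discard the other frequencies and apply Fatou's lemma. Since $v<0$ and $\mathcal E_\ell^\infty\sim(m_0^2/2\ell)\int\dot D^2dt$, the result is (3.5). ∎

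The integrand in (3.5) has the angular form of Smarr's zero-frequency spectrum [16], as one would expect if a moving mass has to acquire its proper field suddenly.

### C. A nonlinear bound

One might suspect that the failure is an artifact of treating the small hole as a point. The next theorem shows that an obstruction remains for exact vacuum holes.

**Theorem 2.** *For the data of Sec. II C, let $\Phi_*$ be the maximum of $\Phi$ on the shell $R\le|\mathbf x|\le3R$. Then $E\ge m\ge0$ and*

$$
E^2\ge m^2+\frac2{\sqrt3}\,\Phi_*^{-6}\,|\mathbf P|^2 . \tag{3.7}
$$

*In particular, the ADM quantities of asymptotically flat data of this type satisfy*

$$
E^2\ge m^2+\frac2{\sqrt3}|\mathbf P|^2,\qquad \frac{|\mathbf P|}E\le\Big(\frac34\Big)^{1/4},\qquad \frac E{\sqrt{E^2-|\mathbf P|^2}}\le1+\sqrt3 . \tag{3.8}
$$

The factor $\Phi_*^{-6}$ converts to local units. In an ambient conformal factor $\Phi_*$, the local energy, mass and momentum are $\Phi_*E$, $\Phi_*m$ and $\Phi_*^{-2}\mathbf P$.

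Superharmonicity and capacity have been used before to bound the mass of conformally flat metrics [17]. Here we bring in the momentum by treating it as a conserved current in an anisotropic conductor.

*Proof.* For $s>0$ define

$$
I(s)=\int_{\Phi<s}|\hat K|^2,\qquad F(s)=2\pi E-\frac18\int_{\Phi<s}\Phi^{-7}|\hat K|^2 ,
$$

with the integrals taken inside $B$. On any level set $\nabla^2\Phi$ vanishes almost everywhere, and so does $\hat K$. Both functions are therefore continuous, and $dF=-s^{-7}dI/8$.

Let $s>\Phi_*$ be a regular value of $\Phi$. The set $C_s=Z\cup\{\Phi\ge s\}$ is compact, lies in $|\mathbf x|<R$ and has a smooth boundary. The divergence theorem gives

$$
F(s)=\oint_{\partial C_s}|\nabla\Phi|>0 .
$$

Almost every value is regular. So $F$ is positive and nonincreasing, with limits $F(0)=2\pi E$ and $F(\infty)=2\pi m\ge0$. Put

$$
\tau(s)=\int_{\Phi_*}^s\frac{ds'}{F(s')},\qquad \beta=\frac1{4\pi R}.
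$$

*Step 1: the Coulomb energy of $C_s$.* Let $\tilde\Phi$ be $\Phi$ truncated to the interval $[\Phi_*,s]$, extended by $s$ on $Z$ and by $\Phi_*$ outside $B$. Define

$$
\chi=\tau(\tilde\Phi)+\frac1{4\pi\max(|\mathbf x|,R)} .
$$

Then $\chi=\tau(s)+\beta$ on $C_s$. The gradients of the two terms are supported inside and outside $|\mathbf x|=R$ respectively, and the coarea formula gives $\int|\nabla\chi|^2=\tau(s)+\beta$.

Let $\nu$ be a probability measure on $C_s$, with Coulomb potential $\varphi$. Applying the Cauchy–Schwarz inequality to $\int\chi\,d\nu=\int\nabla\chi\cdot\nabla\varphi$ yields

$$
\iint\frac{d\nu(\mathbf x)\,d\nu(\mathbf x')}{4\pi|\mathbf x-\mathbf x'|}\ge\tau(s)+\beta . \tag{3.9}
$$

*Step 2: an anisotropic potential.* Choose the $x_3$ axis along $\mathbf P$. The operator $-\frac12\nabla_\perp^2-\frac23\partial_3^2$ has the Green function

$$
\mathcal G=\frac{\sqrt3}{4\pi\sqrt{x_\perp^2+\frac34x_3^2}},\qquad \frac{\sqrt3}{4\pi|\mathbf x|}\le\mathcal G\le\frac1{2\pi|\mathbf x|}.
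$$

A linear change of coordinates turns this operator into $-\nabla^2$. Classical electrostatics therefore provides a probability measure $\nu$ on $C_s$ whose potential $u=\mathcal G*\nu$ has a constant value $u_0$ on $C_s$. The lower bound on $\mathcal G$ and (3.9) give

$$
u_0=\int u\,d\nu\ge\sqrt3\,[\tau(s)+\beta].
$$

The upper bound gives $u\le\beta$ for $|\mathbf x|\ge3R$. The function $\eta=\max(u-\beta,0)$ thus vanishes on and outside $\partial B$. On $C_s$ it equals $\eta_0=u_0-\beta>\sqrt3\,\tau(s)$. Moreover,

$$
\int\Big[\tfrac12|\nabla_\perp\eta|^2+\tfrac23(\partial_3\eta)^2\Big]=\int\eta\,d\nu=\eta_0 . \tag{3.10}
$$

*Step 3: the momentum current.* The vector $J_i=\hat K_{i3}$ is divergence free and has flux $8\pi|\mathbf P|$ through $\partial B$. Since $\eta-\eta_0$ vanishes on $C_s$,

$$
\int_{B\setminus C_s}\mathbf J\cdot\nabla\eta=-8\pi|\mathbf P|\,\eta_0 .
$$

The transverse $2\times2$ block of $\hat K$ has trace $-J_3$, so its squared norm is at least $J_3^2/2$. Hence

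$$
|\hat K|^2\ge2|\mathbf J_\perp|^2+\tfrac32J_3^2 .
$$

The Cauchy–Schwarz inequality and (3.10) now give $(8\pi|\mathbf P|\eta_0)^2\le I(s)\,\eta_0$. Therefore

$$
I(s)\ge c_P\,\tau(s),\qquad c_P=64\sqrt3\,\pi^2|\mathbf P|^2 . \tag{3.11}
$$

By continuity this holds for every $s>\Phi_*$.

*Step 4: integration over levels.* The function $h(s)=s^{-7}F(s)$ decreases to zero. Using Tonelli's theorem twice, and (3.11) in between, we find

$$
\begin{aligned}
4\pi^2(E^2-m^2)&=\frac14\int_0^\infty h\,dI=\frac14\int_0^\infty I\,(-dh)\\
&\ge\frac{c_P}4\int_{\Phi_*}^\infty\tau\,(-dh)=\frac{c_P}4\int_{\Phi_*}^\infty\frac{h}{F}\,ds=\frac{c_P}{24}\,\Phi_*^{-6}.
\end{aligned}
$$

This is (3.7). For asymptotically flat data $\Phi_*\to1$ as $R\to\infty$, which gives (3.8). ∎

The theorem bears directly on the late hypersurfaces studied in [2].

**Corollary.** *If $\gamma>1+\sqrt3$, maximal conformally flat particle data are not the small-mass limit of exact maximal conformally flat vacuum holes.*

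By a small-mass limit we mean a family of solutions of the type in Sec. II C, with $Z$ shrinking to the particle's position, that agrees with the linearized data up to $o(m_0)$. The agreement is required in $C^1$ on compact subsets of a punctured neighborhood of the particle.

*Proof.* On a small fixed ball about the particle, $E=m_p+o(m_0)$ and $|\mathbf P|=|P|+o(m_0)$. Divide (3.7) by $m_0^2$, let $m_0\to0$, and then let $R\to0$. This gives $m_p^2\ge(2/\sqrt3)\,\Phi_0(\bar z)^{-6}P^2$. With the values in Sec. II B this reads $v^2\le\sqrt3/2$, or $\gamma\le1+\sqrt3$. ∎

For the infall from $r_0=30M$ considered in [2], the corollary applies whenever $r_p<2.28M$.

### D. Data that nearly attain the bound

**Theorem 3.** *For every $v_1<\sqrt{6/7}$ there are Bowen–York data, with finitely many punctures, whose ADM quantities satisfy $|\mathbf P|/E>v_1$. Hence the constant $2/\sqrt3\approx1.155$ in (3.8) cannot be replaced by any number larger than $7/6\approx1.167$.*

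The idea is to replace a configuration by a ring of small copies of itself. This lowers $E/P$ whenever $(E/P)^2>7/6$.

*Proof.* Let $\hat K$ be a finite sum of Bowen–York tensors, with all momenta along $+x_3$ and total momentum $P$. Say that a finite positive measure $\mu$, of total mass $|\mu|$, *dominates* $\hat K$ if

$$
16\pi\,d\mu\ge U_\mu^{-7}|\hat K|^2d^3x,\qquad U_\mu=1+\int\frac{d\mu(\mathbf x')}{2|\mathbf x-\mathbf x'|}.
$$

For any bare masses $m_a>0$, Eq. (2.6) has a puncture solution $\Phi$ for which $\Phi-\sum m_a/2|\mathbf x-\mathbf x_a|$ is continuous and tends to one at infinity [18]. If $\mu$ dominates $\hat K$, then

$$
\Phi-\sum_a\frac{m_a}{2|\mathbf x-\mathbf x_a|}-U_\mu
$$

is subharmonic wherever it is positive. By the maximum principle it is nowhere positive. Comparing spherical means at infinity gives $E\le|\mu|+\sum m_a$.

The $m_a$ may be taken arbitrarily small. It therefore suffices to show that the infimum $e_*$ of $|\mu|/P$, over all such pairs $(\hat K,\mu)$, satisfies $e_*^2\le7/6$. This infimum is finite, because the source $-\nabla^2\Phi/2\pi$ of any puncture solution dominates its own $\hat K$. It is positive by Theorem 2.

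Take any dominated pair and rescale lengths so that $P=1$. Write $e=|\mu|$. Fix $b>1$, $\epsilon>0$ and $\Theta>2(b-1)/(be)$. Also fix $L$ so large that all the punctures lie in $|\mathbf x|<L/2$.

Place $n$ equally spaced points $\mathbf x_i$ on a circle in the plane $x_3=0$. Choose the radius so that

$$
\frac1n\sum_{i'\ne i}\frac1{|\mathbf x_i-\mathbf x_{i'}|}=\Theta .
$$

The radius is asymptotic to $(\ln n)/\pi\Theta$, so the spacing $\Delta_n$ satisfies $n\Delta_n\to\infty$. For large $n$, the balls $B_i$ of radius $L/n$ about the points are disjoint. Set

$$
\hat K_i(\mathbf x)=b^4n\,\hat K\big(n(\mathbf x-\mathbf x_i)\big).
$$

Let $\mu_i$ be $b/n$ times the image of $\mu$ under $\mathbf x\mapsto\mathbf x_i+\mathbf x/n$. The tensor $\sum\hat K_i$ is again of the allowed form, and its momentum is $b^4$.

Let $T$ be the sum of the $\hat K_i$, each set to zero inside its own ball. Then $\sum\hat K_i$ equals $\hat K_i+T$ in $B_i$, and equals $T$ outside the balls. We need three estimates as $n\to\infty$.

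First, in $B_i$ the other measures $\mu_{i'}$ produce a potential of at least $[1-o(1)]\,be\Theta/2$, because $\mu$ is finite and $n\Delta_n\to\infty$. This exceeds $b-1$ for large $n$. So $U=U_{\sum\mu_i}$ satisfies $U\ge b\,U_\mu(n(\mathbf x-\mathbf x_i))$ in $B_i$, and therefore

$$
U^{-7}|\hat K_i|^2d^3x\le16\pi\,d\mu_i\qquad\text{in }B_i . \tag{3.12}
$$

Second, in $B_i$ we have $|T|\le C\sum_{i'\ne i}n^{-1}|\mathbf x_i-\mathbf x_{i'}|^{-2}\le C'/(n\Delta_n^2)$. Hence

$$
\int_{\cup B_i}|T|^2=O\big((n\Delta_n)^{-4}\big)\to0 . \tag{3.13}
$$

Third, consider two Bowen–York tensors of unit momentum along $x_3$, whose centers differ by a vector $\mathbf a$ in the plane $x_3=0$. Integration by parts and (2.5) show that their $L^2$ inner product is

$$
-16\pi W_3(\mathbf a)=\frac{28\pi}{|\mathbf a|} .
$$

For two translates of $\hat K$ restricted to $|\mathbf x|>L$, the same value holds up to a factor $1+o(1)$ as $|\mathbf a|\to\infty$, uniformly in the direction $\hat{\mathbf a}$. This follows on rescaling by $|\mathbf a|$ and using dominated convergence with the integrable bound $C|\mathbf x|^{-2}|\mathbf x-\hat{\mathbf a}|^{-2}$. Summing the diagonal and off-diagonal terms gives

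$$
\int|T|^2\to b^8\Big[\int_{|\mathbf x|>L}|\hat K|^2+28\pi\Theta\Big]. \tag{3.14}
$$

Now use $|\hat K_i+T|^2\le(1+\epsilon)|\hat K_i|^2+(1+\epsilon^{-1})|T|^2$. By (3.12) and $U\ge1$, the measure

$$
(1+\epsilon)\sum_i\mu_i+\frac1{16\pi}\big(1+\epsilon^{-1}\mathbf 1_{\cup B_i}\big)|T|^2d^3x
$$

dominates $\sum\hat K_i$. Divide its mass by $b^4$ and let $n\to\infty$, using (3.13) and (3.14). Then let $\epsilon\to0$, $L\to\infty$ and $\Theta\to2(b-1)/(be)$. The result is

$$
e_*\le\frac e{b^3}+\frac{7\,b^3(b-1)}{2e}.
$$

Finally let $e\to e_*$, move the first term to the left, divide by $b-1$ and let $b\to1$. This gives $3e_*\le7/(2e_*)$, so $e_*^2\le7/6$. ∎

## IV. Discussion and conclusions

In the particle limit, the mismatch is visible in Eq. (3.1). The evolved field is contracted along the direction of motion, whereas a conformally flat field keeps its width and increases its amplitude. The free constants of CFL data multiply solutions concentrated near the large hole, so they cannot correct this. Replacing the near field by $\Psi_B$ makes the total spurious energy finite. This establishes, at large $\ell$, the explanation proposed in [2], and it supports the use of Lorentz boosted data such as those of [9].

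The relative importance of the two kinds of data differs from that found for the quadrupole. For standard and convective data, Theorem 1 gives

$$
\frac{\mathcal E^{\rm ext}_\ell}{\mathcal E^{\rm geo}_\ell}\to\frac{\gamma-1}{2\gamma+1}<\frac12 .
$$

This does not conflict with the numerical results of [2,3], because our estimate is asymptotic in $\ell$ and gives no value for $\ell=2$. For a hole of finite size, the point approximation should fail near $\ell\sim r_p/m_0$. Cutting off the sum there suggests a spurious energy of first order in $m_0$, compared with $m_0^2/M$ for the physical signal. That cutoff estimate is heuristic.

The nonlinear results need no cutoff. By Theorems 2 and 3, the supremum $v_*$ of $|\mathbf P|/E$ over maximal conformally flat vacuum puncture data satisfies

$$
0.9258\approx\sqrt{6/7}\;\le\;v_*\;\le\;(3/4)^{1/4}\approx0.9306 .
$$

The corresponding Lorentz factor lies between $\sqrt7$ and $1+\sqrt3$. The value $0.897$ is thus a property of the single Bowen–York hole, and clusters of punctures exceed it. No choice of trace-free extrinsic curvature, however, brings the speed close to that of light.

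An isolated hole with speed $v$ and momentum $P$ has energy $P/v$. Data of our class with the same momentum therefore contain an excess of at least a fraction $1-0.9307/v$ of their total energy. This tends to about 6.9% in the ultrarelativistic limit, consistent with the roughly 10% measured for Bowen–York data in [11].

Two questions remain open. We have not determined $v_*$ exactly, and we conjecture that it is $\sqrt{6/7}$. Also, the mass in Theorem 2 is the bare mass, so the theorem does not bound the spurious energy of a slowly moving hole. A version with the horizon mass would be needed to carry Theorem 1 into the nonlinear theory at all speeds.

## References

[1] J. M. Bowen and J. W. York, Phys. Rev. D **21**, 2047 (1980).

[2] C. O. Lousto and R. H. Price, Phys. Rev. D **56**, 6439 (1997), gr-qc/9705071.

[3] C. O. Lousto and R. H. Price, Phys. Rev. D **57**, 1073 (1998), gr-qc/9708022.

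[4] K. Martel and E. Poisson, Phys. Rev. D **66**, 084001 (2002), gr-qc/0107104.

[5] C. O. Lousto and R. H. Price, Phys. Rev. D **69**, 087503 (2004), gr-qc/0401045.

[6] R. Beig, *Generalized Bowen–York initial data*, gr-qc/0005043.

[7] R. J. Gleiser, G. Khanna and J. Pullin, Phys. Rev. D **66**, 024035 (2002), gr-qc/9905067.

[8] G. B. Cook and J. W. York, Phys. Rev. D **41**, 1077 (1990).

[9] I. Ruchlin, J. Healy, C. O. Lousto and Y. Zlochower, Phys. Rev. D **95**, 024033 (2017), arXiv:1410.8607.

[10] M. D. Hannam and G. B. Cook, Phys. Rev. D **71**, 084023 (2005), gr-qc/0502067.

[11] H. Zhu, F. Pretorius and J. M. Stone, arXiv:2604.26253.

[12] V. Moncrief, Ann. Phys. (N.Y.) **88**, 323 (1974); F. J. Zerilli, Phys. Rev. D **2**, 2141 (1970).

[13] L. Barack and C. O. Lousto, Phys. Rev. D **66**, 061502 (2002).

[14] M. Davis, R. Ruffini and J. Tiomno, Phys. Rev. D **5**, 2932 (1972); J. P. B. Brito, A. Higuchi and L. C. B. Crispino, arXiv:2512.04976.

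[15] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974), Chap. 6.

[16] L. Smarr, Phys. Rev. D **15**, 2069 (1977).

[17] H. L. Bray and K. Iga, Commun. Anal. Geom. **10**, 999 (2002); A. Freire and F. Schwartz, arXiv:1107.1407.

[18] S. Brandt and B. Brügmann, Phys. Rev. Lett. **78**, 3606 (1997); S. Dain and H. Friedrich, Commun. Math. Phys. **222**, 569 (2001).
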